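\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title{The minimum number of fixed points\\ for surface maps with cyclic image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact connected surface of negative Euler characteristic, with or without boundary, and let $f\colon X\to X$ be a map such that $f_*\pi_1(X)$ is cyclic. Then $f$ is homotopic to a composition $cp$, where $p$ maps $X$ to the circle and $c$ is a primitive closed geodesic. We prove an explicit formula for $MF[f]$, the least number of fixed points of a map homotopic to $f$. It is the least $\ell^1$-norm of a system of integer weights on the arcs of $c$, subject to one condition for the whole curve and one for each double point. The formula applies to every self-map of a surface of Euler characteristic $-1$ that is not injective on the fundamental group. On the closed surface of Euler characteristic $-1$, it completes the determination of $MF[f]$ for all maps. For closed $X$, we also find the least entropy of a smooth map homotopic to $cp$. It can be arbitrarily large even when the square of the map is null-homotopic.
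\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

For a self-map $f$ of a compact connected manifold $X$, we write $MF[f]$ for the least number of fixed points of a map homotopic to $f$. The Nielsen number $N(f)$ is a lower bound for $MF[f]$, and Wecken \cite{we} showed that the bound is attained in dimensions three and higher. Jiang \cite{j1} discovered that on a surface it need not be. The work of Jiang and Guo \cite{jg} and of Jiang \cite{j2} gives the following general picture.

\begin{theorem}
Let $X$ be a compact connected surface with $\chi(X)<0$.

{\rm(a)} If $X$ is closed and $f$ is a homeomorphism, then $MF[f]=N(f)$.

{\rm(b)} The difference $MF[f]-N(f)$ is unbounded as $f$ ranges over the self-maps of $X$.
\end{theorem}

Brown and Kelly \cite{bk} completed the analogous classification for boundary-preserving maps. These results identify the surfaces on which the Nielsen number can fail to equal the minimum, and they leave the problem of finding the minimum itself. Kelly \cite{k} solved that problem for the disc with two holes. His examples with $N(f)=0$ and $MF[f]=2m$ are given on the fundamental group by $a\mapsto(bab^{-1}a^{-1})^mba$ and $b\mapsto1$. Later work \cite{wa,bgms,ks} has produced large classes of maps for which $MF[f]=N(f)$. We know of no published formula for a general class of non-Wecken maps on another surface, and in particular none on a closed surface.

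From now on, $X$ is a compact connected surface with $\chi(X)<0$, orientable or not, and $S^1=\R/\Z$. A map $f\colon X\to X$ has \emph{cyclic image} if the group $f_*\pi_1(X)$ is cyclic, as it is in Kelly's examples. Since $X$ is aspherical, such a map is homotopic to a composition
\[
X\xrightarrow{\ p\ }S^1\xrightarrow{\ c\ }X
\]
in which the closed curve $c$ is \emph{primitive}, that is, essential and not homotopic to a proper power. For a loop or $1$-cycle $\gamma$ in $X$, we write $p(\gamma)$ for the degree of $p$ on $\gamma$. We put $d=p(c)$. The commutativity of the Nielsen number \cite{j3} gives $N(cp)=N(pc)=|d-1|$.

A closed curve is \emph{generic} if it is a smooth immersion whose only multiple points are transverse double points. A generic curve is \emph{taut} if it is a geodesic for a negatively curved metric on $X$, or on the double of $X$ when $X$ has boundary. Every primitive curve is homotopic to a taut one (see Section 1).

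The $n$ double points of a generic curve $c$ divide it into $2n$ arcs; if $n=0$, we regard the whole curve as one arc. At each double point $x$ the curve splits into two loops. Let $c_x$ be one of them and put $d_x=p(c_x)$. If an integer $w(e)$ is assigned to each arc $e$, we let $w(c)$ and $w(c_x)$ denote the sums over the arcs that make up $c$ and $c_x$. We call $w$ a \emph{weighting} if
\begin{equation}\label{weight}
w(c)=d-1\qquad\text{and}\qquad w(c_x)\in\{d_x-1,\ d_x\}\quad\text{for every double point }x.
\end{equation}
This condition does not depend on which of the two loops is called $c_x$. Define
\[
\mu(c,p)=\min\Big\{\sum_e|w(e)|\ :\ w\text{ is a weighting}\Big\}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $c$ be a taut primitive curve in $X$ and let $p\colon X\to S^1$ be any map. Then
\[
MF[cp]=\mu(c,p).
\]
The minimum is attained by a map $cp'$, with $p'$ homotopic to $p$, all of whose fixed points have index $\pm1$.
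\end{theorem}

The number $\mu(c,p)$ is the value of a linear program, so it can be computed in polynomial time from the pattern of double points and the degrees. On the five surfaces of Euler characteristic $-1$, the hypothesis of cyclic image is a mild one.

\begin{theorem}
Let $\chi(X)=-1$ and let $f\colon X\to X$ be a map.

{\rm(a)} If $f$ is not injective on the fundamental group, then $MF[f]$ is given by Theorem \ref{main}.

{\rm(b)} If $X$ is closed, then either $f$ is homotopic to a homeomorphism and $MF[f]=N(f)$, or $MF[f]$ is given by Theorem \ref{main}.
\end{theorem}

\begin{proof}
Let $H=f_*\pi_1(X)$. If $X$ has boundary, then $\pi_1(X)$ is free of rank two and $H$ is free of rank at most two. Free groups of finite rank are Hopfian, so either $f_*$ is injective or $H$ is cyclic.

Suppose $X$ is closed, so that $H^1(X;\Z_2)$ has dimension three. If $H$ has finite index $m$, then $H^1(H;\Z_2)$ has dimension $2+m$ and injects into $H^1(X;\Z_2)$, so $m=1$. Surface groups are Hopfian, so $f_*$ is an automorphism. Thus $f$ is homotopic to a homeomorphism and Theorem 1(a) applies. If $H$ has infinite index, then it is free, say of rank $r$. Pulling back $H^1(H;\Z_2)$ gives an $r$-dimensional subspace of $H^1(X;\Z_2)$ on which the cup product vanishes. The cup product form is nondegenerate, so $r\le1$.
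\end{proof}

The substance of Theorem \ref{main} is the lower bound. In Section 1, a theorem of Brooks \cite{br} turns the fixed points of a map homotopic to $cp$ into the intersections of a singular surface with a knot in a $3$-manifold. We put that surface in a reduced form without adding intersections. Part of the reduction is a tower argument, modeled on the one by which Freedman, Hass and Scott \cite{fhs} show that least area surfaces are embedded. We then prove that a surface in reduced form passes only once over each double point of $c$. This step is in the spirit of Tutte's theorem on barycentric drawings \cite{tu} and of the theorem of Petrunin and Stadler on saddle maps \cite{ps}.

Section 2 completes the proof of Theorem \ref{main}. In Section 3 we give a dual formula and use it to compare $MF[cp]$ with $N(cp)$ and with the intersection norm of Turaev \cite{tur} and of Cossarini and Dehornoy \cite{cd}. Section 4 concerns the entropy of smooth maps homotopic to $cp$.

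\section{Reduced form}

\noindent\textbf{Notation}\quad Let $M=X$ if $X$ is closed, and otherwise let $M$ be the double of $X$. Let $\rho\colon M\to X$ be the folding retraction, or the identity in the closed case. If $g\colon X\to X$ is homotopic to $cp$, then $g\rho\colon M\to M$ has the same fixed points as $g$ and is homotopic to $cp\rho$. The curve $c$ remains primitive in $M$, and the degrees $d$ and $d_x$ are unchanged. For the lower bound we may therefore work on $M$. We write $p$ for $p\rho$ and take it to be smooth.

To obtain a taut representative of $c$, give $M$ a hyperbolic metric in which $\partial X$ is geodesic, and straighten $c$. If three or more strands pass through a point, replace them near that point by nearby geodesic arcs in general position. Join these to the old strands by slightly bent arcs that meet no other strand. A $C^2$-small conformal change of metric, supported near the bent arcs, makes the new curve a geodesic, and the curvature remains negative.

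We fix a taut primitive curve $c$, together with a metric in which it is geodesic, and we consider the knot
\[
K=\{(c(t),t):t\in S^1\}\subset M\times S^1 .
\]
A map $F=(u,v)\colon M\to M\times S^1$ is \emph{admissible} if $u$ is homotopic to the identity, $v$ is homotopic to $p$, and $F^{-1}(K)$ is finite. We denote the number of points of $F^{-1}(K)$ by $|F|$. The first lemma is a case of the theorem of Brooks \cite{br}.

\begin{lemma}\label{brooks}
If $g\colon M\to M$ is homotopic to $cp$ and has $k<\infty$ fixed points, then there is an admissible map $F$ with $|F|=k$.
\end{lemma}

\begin{proof}
Let $g_s$ be a homotopy from $g$ to $cp$. The pair consisting of $M\times M$ and its diagonal is a locally trivial bundle of pairs over $M$. Hence there are homeomorphisms $\phi_{x,s}$ of $M$, depending continuously on $(x,s)$, such that $\phi_{x,0}$ is the identity and $\phi_{x,s}(g(x))=g_s(x)$. Put $u(x)=\phi_{x,1}(x)$. Then $u$ is homotopic to the identity, and $u(x)=cp(x)$ exactly when $x=g(x)$. Take $F=(u,p)$.
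\end{proof}

A point of $F^{-1}(K)$ may have any multiplicity, so a general position argument could increase $|F|$. The next lemma avoids this.

\begin{lemma}\label{tower}
Given an admissible map $F$, there is a smooth admissible map $F'$, transverse to $K$, such that $|F'|\le|F|$.
\end{lemma}

\begin{proof}
Triangulate $M\times S^1$ with $K$ as a subcomplex. About the points of $F^{-1}(K)$ choose disjoint discs, each mapped into a piecewise linear chart in which $K$ is a straight line. Off these discs, approximate $F$ by a piecewise linear map that misses $K$, and extend it over each disc by coning to a point of $K$. Thus we may assume that $F$ is piecewise linear. Since $v$ is homotopic to $pu$, the map $F$ lifts to the covering space
\[
M\times\R\to M\times S^1,\qquad (x,s)\mapsto(x,p(x)+s).
\]
Let $K'$ be the inverse image of $K$ in $M\times\R$. For the rest of the proof, homology and cohomology have coefficients in $\Z_2$.

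Take a regular neighborhood of the image of the lift. If $H_1(M)$ does not map onto its first homology, lift the map to a connected double cover of the neighborhood, take a regular neighborhood of the new image, and repeat. Each step increases the number of simplices in the image, so the process stops \cite[Chapter 4]{he}. We obtain a compact connected $3$-manifold $N$, an immersion $q\colon N\to M\times\R$, and a map $G\colon M\to N$ that is onto on $H_1$, such that $qG$ is the lift of $F$. If derived neighborhoods are used, then $q^{-1}(K')$ consists of one properly embedded arc through each of its points of intersection with $G(M)$. So $q(\partial N)$ crosses $K'$ at most $2|F|$ times and meets it nowhere else.

Let $r\colon N\to M$ be $q$ followed by the projection. Since $rG=u$ is homotopic to the identity, $G_*$ is an isomorphism on $H_1$ and $r^*$ is an isomorphism on $H^1$. Also $w_1(N)=r^*w_1(M)$, because $q$ is an immersion of codimension zero.

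We claim that $G_*[M]$ is a sum of components of $\partial N$. Let $\sigma\in H^1(N,\partial N)$ be its Poincar\'e dual, and write the image of $\sigma$ in $H^1(N)$ as $r^*a$. For $b\in H^1(M)$ we have $Sq^1(\sigma\,r^*b)=\sigma^2\,r^*b+\sigma\,r^*b^2$. Wu's formula, applied first to $N$ and then to $M$, gives
\[
\langle ab,[M]\rangle=\langle\sigma^2\,r^*b,[N]\rangle
=\langle\sigma\,r^*(w_1(M)b+b^2),[N]\rangle
=\langle w_1(M)b+b^2,[M]\rangle=0 .
\]
Hence $a=0$. This says that $G_*[M]$ vanishes in $H_2(N,\partial N)$, which proves the claim.

It follows that $r$ has nonzero mod $2$ degree on some component of $\partial N$. Since $\partial N$ is null-homologous in $N$, there are at least two such components $A$ and $B$. The group $H^1(M)$ injects into both $H^1(A)$ and $H^1(B)$, whereas duality gives
\[
\dim H^1(\partial N)\le2\dim H^1(N)=2\dim H^1(M).
\]
So both injections are isomorphisms. They preserve the cup product forms, and therefore $A$ and $B$ are homeomorphic to $M$.

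Choose the notation so that $q(A)$ crosses $K'$ at most $|F|$ times. The map $r|A$ lifts to the covering space of $M$ that corresponds to $r_*\pi_1(A)$, and the lift has nonzero mod $2$ degree. Thus the covering has a finite number $m$ of sheets, and comparing the dimensions of $H^1$ gives $2-m\chi(M)\le2-\chi(M)$. Hence $m=1$. Surface groups are Hopfian, so $r|A$ is homotopic to a homeomorphism $h\colon A\to M$. The projection of $qh^{-1}$ to $M\times S^1$ is admissible. It crosses $K$ at most $|F|$ times, each time in a meridian disc, and smoothing it gives $F'$.
\end{proof}

For the rest of this section we assume that $c$ has at least one double point. Call a smooth admissible map $F=(u,v)$ \emph{regular} if $F$ is transverse to $K$, the map $u$ is transverse to $c$, the double points are regular values of $u$, and $u$ sends no point of $F^{-1}(K)$ to a double point. A small perturbation makes the map of Lemma \ref{tower} regular and does not change the number of its intersections with $K$.

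The lifts of $c$ to the universal cover $\widetilde M$ will be called \emph{lines}. They are geodesics, so two of them meet at most once, and the covering transformations permute them transitively. The lifts of the double points are \emph{crossings}, and they divide the lines into \emph{segments}. An \emph{angle} is the union of two segments that share a crossing and lie on different lines.

Let $F=(u,v)$ be regular, and let $\tilde u\colon\widetilde M\to\widetilde M$ be the lift of $u$ that commutes with the covering transformations. It moves points a bounded distance. We say that a set lies \emph{over} $Y$ if $\tilde u$ maps it into $Y$. A \emph{vertex} is a point over a crossing, and an \emph{edge} is an arc component of the inverse image of a segment. Four edges end at each vertex, one over each of the four segments at the corresponding crossing. An edge is \emph{folded} if both of its ends lie over the same crossing. For an angle $V$, the set $\tilde u^{-1}(V)$ is a compact $1$-manifold whose boundary lies over the two free ends of $V$. A circle in $\tilde u^{-1}(V)$ that contains a vertex is called a \emph{closed fold}.

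\medskip
\noindent\textbf{Definition}\quad An admissible map is \emph{in reduced form} if it is regular and has no closed folds.

\begin{lemma}\label{reduce}
Given an admissible map, there is a map in reduced form that has no more intersections with $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{tower}, there are regular maps with no more intersections than the given map. Among them choose $F=(u,v)$ so that the inverse image under $u$ of the set of double points is as small as possible. Suppose that $Z$ is a closed fold over an angle $V$, formed by lines $\Lambda_1$ and $\Lambda_2$ that cross at $P$.

All the vertices of $Z$ lie over $P$, while those of any other translate of $Z$ lie over a different crossing. So $Z$ is disjoint from its translates, and the disc that it bounds embeds in $M$. Enlarge this disc slightly to a disc $D$ that still embeds in $M$, contains $Z$ in its interior, and has no intersections with $K$ on its boundary.

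The compact set $\tilde u(Z)$ misses the free ends of $V$. Take a thin open neighborhood of a subarc of $V$ that contains $\tilde u(Z)$. The arc $V$ cuts this neighborhood into two open discs. The one inside the angle meets no line. The one outside the angle meets each of $\Lambda_1$ and $\Lambda_2$ in a single arc, meets no other line, and contains no crossing. Since $Z$ is a component of $\tilde u^{-1}(V)$, we may choose $D$ so that $\tilde u(\partial D)$ lies in one of these two discs, which we call $U$.

Lift $F$ to $\widetilde F\colon\widetilde M\to\widetilde M\times\R$. Let $L$ be the part of the inverse image of $K$ that consists of the curves projecting onto $\Lambda_1$ or $\Lambda_2$. Let $j$ be the number of points of $D$ that $\widetilde F$ sends to $L$. We claim that $\widetilde F|\partial D$ extends to a map of $D$ into $U\times\R$ that meets $L$ transversely in at most $j$ points. This is clear if $U$ is inside the angle, since $U\times\R$ is then contractible and misses $L$.

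Suppose $U$ is outside the angle. Choose coordinates $(a,b)$ on $\widetilde M$ in which $\Lambda_1$ and $\Lambda_2$ are the diagonals $a=\pm b$ and $V$ lies in the half-plane $b\ge0$. Each component of $L$ meets each plane $b=\text{constant}$ in $\widetilde M\times\R$ exactly once. Thus $L$ is a braid, periodic in the direction of the factor $\R$, and its complement is homeomorphic to the product of one slice with the $b$-axis. For small $\delta>0$, there is an interval $J$ in the line $b=-\delta$ that lies in $U$ and crosses both diagonals. The set $(J\times\R)-L$ is a deformation retract of the slice $b=-\delta$ of the complement, and also of $(U\times\R)-L$. Consequently the inclusion
\[
(U\times\R)-L\ \longrightarrow\ (\widetilde M\times\R)-L
\]
induces an isomorphism of fundamental groups, and it matches the conjugacy classes of meridians. In the second group, the loop $\widetilde F|\partial D$ is a product of $j$ conjugates of meridians or their inverses. The same is therefore true in the first group, and this proves the claim.

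Use this extension to redefine $F$ on the image of $D$ in $M$. The homotopy class of $F$ does not change, because $\widetilde M\times\R$ is contractible. The number $|F|$ does not increase, because $U$ meets no line other than $\Lambda_1$ and $\Lambda_2$. A small perturbation near $D$ makes the new map regular. The disc $D$ now lies over $U$, so it contains no vertices. This contradicts the choice of $F$.
\end{proof}

We now analyze a map $F$ in reduced form. For a line $\Lambda$, let $G_\Lambda=\tilde u^{-1}(\Lambda)$. This is a properly embedded $1$-manifold that lies within a bounded distance of $\Lambda$.

\begin{lemma}\label{escape}
If a vertex $z$ does not lie on $G_\Lambda$, then there is a path of edges, disjoint from $G_\Lambda$, that starts at $z$ and reaches points arbitrarily far from $\Lambda$.
\end{lemma}

\begin{proof}
Let $\delta$ denote distance from $\Lambda$ and let $P=\tilde u(z)$. Since the curvature is negative, the restriction of $\delta$ to any other line is convex and is not constant on any interval. So each of the two lines through $P$ contains a segment, starting at $P$, along which $\delta$ strictly increases. These two segments form an angle $V$. The component of $\tilde u^{-1}(V)$ that contains $z$ is not a closed fold, so it is an arc. It leads from $z$ to a vertex $z'$ with $\delta(\tilde u(z'))>\delta(P)$, and $\delta\tilde u\ge\delta(P)>0$ all along it.

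Repeat the construction at $z'$, and so on. The stabilizer of $\Lambda$ acts cocompactly on each set $\{\delta\le R\}$, so the crossings in that set give only finitely many values of $\delta$. Hence $\delta\tilde u$ is unbounded on the resulting path. Since $\tilde u$ moves points a bounded distance, so is $\delta$.
\end{proof}

A \emph{cross edge} of $G_\Lambda$ is an edge that has an end on $G_\Lambda$ but is not contained in it. A cross edge with both ends on $G_\Lambda$ is folded, since its segment meets $\Lambda$ only once.

\begin{lemma}\label{discs}
No circle in $G_\Lambda$ contains a vertex, and no cross edge has both ends on the same noncompact component of $G_\Lambda$.
\end{lemma}

\begin{proof}
Otherwise there is a disc $B$ of one of the following two kinds. A disc of the first kind is bounded by a circle of $G_\Lambda$ that contains a vertex. A disc of the second kind is bounded by a folded cross edge $\varepsilon$ together with an arc of a component of $G_\Lambda$, where that component misses the interior of the disc. Choose $B$ to contain as few vertices as possible, not counting the ends of $\varepsilon$.

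If $B$ is of the second kind and $\partial B$ has no vertices except the ends of $\varepsilon$, then $\partial B$ is a closed fold. So, for either kind, there is a vertex $y$ on $\partial B$ that is not an end of $\varepsilon$. One of the cross edges at $y$ enters $B$. Let $y'$ be its other end.

If $y'$ is not on $G_\Lambda$, then the path from $y'$ given by Lemma \ref{escape} must leave $B$. This is impossible, because the path avoids $G_\Lambda$ and hence also the edge $\varepsilon$. If $y'$ is on $G_\Lambda$ and in the interior of $B$, then it lies on a circle of $G_\Lambda$ inside $B$, and this circle bounds a smaller disc of the first kind. Finally, suppose $y'$ is on $\partial B$. It is not an end of $\varepsilon$, because the other cross edge at such an end starts outside $B$. So the edge from $y$ to $y'$ cuts off from $B$ a smaller disc of the second kind. In the last two cases we have contradicted the choice of $B$.
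\end{proof}

\begin{lemma}\label{strips}
The manifold $G_\Lambda$ has exactly one noncompact component.
\end{lemma}

\begin{proof}
The quotient of $G_\Lambda$ by the infinite cyclic stabilizer of $\Lambda$ is compact. So there are finitely many noncompact components, and each runs from one end of $\Lambda$ to the other. There is at least one, because $G_\Lambda$ separates the points far from $\Lambda$ on one side from those on the other, and its circles have bounded diameter.

Suppose there is more than one. Then two neighboring noncompact components bound a strip $B$ that lies within a bounded distance of $\Lambda$. By Lemmas \ref{escape} and \ref{discs}, there is no vertex in the interior of $B$. Thus every cross edge that enters $B$ from $\partial B$ ends on $\partial B$ and is folded. If the closed discs bounded by circles of $G_\Lambda$ are removed from the interior of $B$, what remains is connected. It therefore lies over one side $H$ of $\Lambda$.

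Let $\Lambda'$ be a line that crosses $\Lambda$, say at $P$. It is a translate of $\Lambda$, so it too has such a strip $B'$ and such a side $H'$. The ends of $\Lambda$ and $\Lambda'$ are linked at infinity, so there is a point $z\in\partial B\cap\partial B'$. It is a vertex over $P$. Let $V$ be the angle at $P$ formed by the segment of $\Lambda'$ that enters $H$ and the segment of $\Lambda$ that enters $H'$.

The edge at $z$ over the first of these segments enters $B$ and is contained in $\partial B'$. It is therefore folded, and it ends at another point of $\partial B\cap\partial B'$. The same is true of the edge over the second segment, with $B$ and $B'$ interchanged. Continuing in this way, we see that the component of $\tilde u^{-1}(V)$ through $z$ has only folded edges. It is a closed fold, which is a contradiction.
\end{proof}

\begin{theorem}\label{unique}
If $F$ is in reduced form, then exactly one vertex lies over each crossing. Exactly one edge lies over each segment, and it joins the vertices over the two ends of that segment.
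\end{theorem}

\begin{proof}
By Lemmas \ref{discs} and \ref{strips}, all the vertices of $G_\Lambda$ lie on its one noncompact component $l_\Lambda$. Consider a folded edge whose ends lie over a crossing $P$. Its segment lies on one of the two lines through $P$; let $\Lambda$ be the other. The edge is then a cross edge of $G_\Lambda$ with both ends on $l_\Lambda$, contrary to Lemma \ref{discs}. So there are no folded edges.

The line $l_\Lambda$ meets $l_{\Lambda'}$ whenever $\Lambda'$ crosses $\Lambda$, and it is periodic, so it is a union of edges. Each edge runs from one end of its segment to the other. Two consecutive edges lie over the two different segments of $\Lambda$ at a crossing. Hence the vertices and edges of $l_\Lambda$ correspond, in order, to the crossings and segments of $\Lambda$.
\end{proof}

\section{Maps with cyclic image}

For a generic curve $c$ with $n\ge1$ double points, let $t_1<\dots<t_{2n}<t_1+1$ be the parameter values at which $c$ passes through them, and put $t_{i+2n}=t_i+1$. The arc $e_i$ is the restriction of $c$ to $[t_i,t_{i+1}]$. If $x=c(t_i)=c(t_j)$ with $1\le i<j\le2n$, we take $c_x$ to be the restriction of $c$ to $[t_i,t_j]$. Let $\tilde c$ be a lift of $c$ to the universal cover.

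\begin{theorem}\label{lower}
If $c$ is taut and primitive, then every map homotopic to $cp$ has at least $\mu(c,p)$ fixed points.
\end{theorem}

\begin{proof}
If $c$ has no double points, then $\mu(c,p)=|d-1|=N(cp)$ and the result follows. So suppose that $n\ge1$, and that a map homotopic to $cp$ has $k<\infty$ fixed points. By Lemmas \ref{brooks} and \ref{reduce}, there is a map $F=(u,v)$ in reduced form with $|F|\le k$. Let $\tilde v\colon\widetilde M\to\R$ be a lift of $v$, so that $\tilde v(\gamma z)=\tilde v(z)+p(\gamma)$ for each covering transformation $\gamma$.

By Theorem \ref{unique}, there is just one vertex $z_i$ over $\tilde c(t_i)$. Put
\[
y_i=\tilde v(z_i)-t_i,\qquad w(e_i)=\lfloor y_{i+1}\rfloor-\lfloor y_i\rfloor .
\]
No $y_i$ is an integer, since $F$ is regular.

Suppose $x=c(t_i)=c(t_j)$ with $1\le i<j\le2n$, and let $\gamma$ be the covering transformation that takes $\tilde c(t_i)$ to $\tilde c(t_j)$. Then $p(\gamma)=d_x$. The uniqueness in Theorem \ref{unique} gives $z_j=\gamma z_i$, and so
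\[
y_j-y_i=d_x-(t_j-t_i).
\]
This number lies strictly between $d_x-1$ and $d_x$. Hence $w(c_x)=\lfloor y_j\rfloor-\lfloor y_i\rfloor$ is $d_x-1$ or $d_x$. In the same way $y_{i+2n}-y_i=d-1$, so $w(c)=d-1$. Thus $w$ is a weighting.

On the edge from $z_i$ to $z_{i+1}$ we can write $\tilde u=\tilde c\tau$, where $\tau$ is a continuous function to $[t_i,t_{i+1}]$. The function $\tilde v-\tau$ runs from $y_i$ to $y_{i+1}$ along the edge, so it takes at least $|w(e_i)|$ different integer values. Each point at which it is an integer projects to a point of $F^{-1}(K)$. For $i=1,\dots,2n$, the interiors of these edges project to disjoint embedded arcs in $M$, because the same is true of the segments over which they lie. Therefore $k\ge|F|\ge\sum_i|w(e_i)|\ge\mu(c,p)$.
\end{proof}

The upper bound does not require the curve to be taut or primitive. We will use this in Section 4.

\begin{theorem}\label{upper}
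Let $c$ be any generic curve and let $w$ be a weighting. There is a map $p'$ homotopic to $p$ such that $cp'$ has exactly $\sum_e|w(e)|$ fixed points, each of index $\pm1$.
\end{theorem}

\begin{proof}
Suppose first that $n\ge1$. Choose integers $k_i$ with $k_{i+1}-k_i=w(e_i)$. If $x=c(t_i)=c(t_j)$ with $1\le i<j\le2n$, then by \eqref{weight} the number $d_x-(t_j-t_i)$ differs from $k_j-k_i$ by less than $1$. We can therefore choose $y_i\in(k_i,k_i+1)$ and $y_j\in(k_j,k_j+1)$ with
\[
y_j-y_i=d_x-(t_j-t_i).
\]
Each index from $1$ to $2n$ belongs to just one such pair. Define $\psi\colon\R\to\R$ by requiring that $\psi(t_i)=y_i$ for $1\le i\le2n$, that $\psi(t+1)=\psi(t)+d-1$, and that $\psi$ be linear between consecutive $t_i$. If $n=0$, put $\psi(t)=\frac12+(d-1)t$.

Let $\tilde p$ be a real-valued lift of $p$ to the universal cover. The function
\[
\theta(t)=t+\psi(t)-\tilde p\tilde c(t)
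\]
has period $1$, and it takes equal values at the two parameters of each double point. So it defines a continuous function on $c(S^1)$, which we extend to a function $\theta\colon X\to\R$. Put $p'=p+\theta$. Then $p'$ is homotopic to $p$, and $p'c(t)=t+\psi(t)$ modulo $1$.

The fixed points of $p'c$ are the points at which $\psi$ is an integer. There are $\sum_e|w(e)|$ of them, each of index $\pm1$. The map $c$ takes them bijectively to the fixed points of $cp'$, with inverse $p'$, and the commutativity of the index \cite{j3} shows that the indices are preserved.
\end{proof}

Theorems \ref{lower} and \ref{upper} together prove Theorem \ref{main}.

\section{Wecken and non-Wecken maps}

Let $c$ be generic, and regard its image as a graph whose edges are the oriented arcs $e_i$. A chain $\epsilon=\sum\epsilon_ie_i$ is a cycle exactly when, at each double point, the jumps of the coefficients at the two passages are opposite. So every cycle has a unique expression
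\[
\epsilon=m\,c+\sum_xm_x\,c_x ,
\]
where $m$ is the coefficient of the last arc and $m_x$ is the jump at the first passage through $x$. The cycles form a direct summand of the integral chains, so the sums $w(c)$ and $w(c_x)$ can be prescribed arbitrarily. In particular, weightings exist.

Call a cycle \emph{elementary} if each $\epsilon_i$ is $0$ or $\pm1$, and define
\[
\omega(\epsilon)=m+\sum_x\max(m_x,0),\qquad
\|p\|_c=\max\{p(\epsilon):\epsilon\text{ is elementary}\}.
\]
On a closed orientable surface, $\|p\|_c$ is the intersection seminorm of \cite{tur,cd}. The description of that seminorm as a maximum is proved in \cite{cd}.

\begin{theorem}\label{dual}
For any generic curve $c$ with $n$ double points,
\[
\mu(c,p)=\max\{p(\epsilon)-\omega(\epsilon):\epsilon\text{ is elementary}\},
\]
and $\|p\|_c$ is the least value of $\sum_e|w(e)|$ over the integer weights with $w(c)=d$ and $w(c_x)=d_x$ for all $x$. In particular, $\big|\mu(c,p)-\|p\|_c\big|\le2n+1$.
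\end{theorem}

\begin{proof}
The case $n=0$ is immediate. For $n\ge1$, consider the linear program that minimizes $\sum(a_i+b_i)$ over real numbers $k_1,\dots,k_{2n}$ and nonnegative $a_i,b_i$, subject to
\[
k_{i+1}-k_i=a_i-b_i,\qquad d_x-1\le k_j-k_i\le d_x\quad\text{for }x=c(t_i)=c(t_j),\ i<j .
\]
Here $k_{2n+1}$ stands for $k_1+d-1$. The integer solutions give the value $\mu(c,p)$. The matrix of the program consists of the incidence matrix of a directed graph together with signed unit columns, so it is totally unimodular. Therefore the program and its dual have integral optimal solutions, with the same value \cite[Chapter 19]{sc}.

The dual variables are numbers $\epsilon_i\in[-1,1]$ and $m_x^+,m_x^-\ge0$. The dual constraints say that $\epsilon=\sum\epsilon_ie_i$ is a cycle with $m_x=m_x^+-m_x^-$. The quantity to be maximized is
\[
m(d-1)+\sum_x\big(m_x^+(d_x-1)-m_x^-d_x\big)=p(\epsilon)-m-\sum_xm_x^+ .
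\]
For a given $\epsilon$, its largest value is $p(\epsilon)-\omega(\epsilon)$. This proves the first assertion. The second follows in the same way, using the constraints $k_j-k_i=d_x$ and $k_{2n+1}=k_1+d$. The last holds because $|m|\le1$ and $|m_x|\le2$.
\end{proof}

The two elementary cycles $\pm c$ contribute $\pm(d-1)$ to the maximum, and so they account for the Nielsen number. Each of the others supplies a further lower bound for $MF[cp]$, and for taut primitive $c$ the best of these bounds is attained.

\begin{theorem}\label{class}
Let $c$ be a taut primitive curve with $n$ double points.

{\rm(a)} The map $cp$ is homotopic to a map without fixed points if and only if, first, $d=1$ and, second, $d_x\in\{0,1\}$ for every double point $x$.

{\rm(b)} We have $MF[cp]=N(cp)$ if and only if there is a weighting in which no two weights have opposite signs.

{\rm(c)} If the class of every elementary cycle in $H_1(X;\R)$ lies on the segment from $-[c]$ to $[c]$, then $MF[cp]-N(cp)\le2n+2$ for all $p$. Otherwise this difference is unbounded as $p$ varies.
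\end{theorem}

\begin{proof}
The condition in (a) says that $w=0$ is a weighting. For (b), note that $\sum_e|w(e)|\ge|w(c)|=N(cp)$, with equality exactly when no two weights have opposite signs.

Under the first hypothesis of (c), we have $\|p\|_c=|d|$ for all $p$, and the bound follows from Theorem \ref{dual}. Otherwise there are an elementary cycle $\epsilon$ and a real cohomology class whose value on $\epsilon$ exceeds the absolute value of its value on $c$. This is an open and homogeneous condition, so it is satisfied by the class of some map $p$. Then $\|p\|_c>|p(c)|$, and by Theorem \ref{dual} the difference for the multiples $kp$ tends to infinity with $k$.
\end{proof}

For example, suppose $c$ has one double point, and that $p$ has degrees $d_1$ and $d_2$ on the two loops. Then, on any surface,
\[
MF[cp]=\min\big(|d_1-1|+|d_2|,\ |d_1|+|d_2-1|\big),\qquad\|p\|_c=|d_1|+|d_2| .
\]
If $d_1=m+1$ and $d_2=-m$ with $m\ge0$, then $N(cp)=0$ and $MF[cp]=2m$.

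The failure of the Wecken property can also persist under iteration. The $j$th iterate of $f=cp$ is homotopic to the composition of $c$ with $d^{\,j-1}p$. So, if $c$ is taut and primitive and $|d|\ge2$, Theorems \ref{main} and \ref{dual} give
\[
\lim_{j\to\infty}\frac{MF[f^j]}{N(f^j)}=\frac{\|p\|_c}{|d|}.
\]

\section{Smooth maps}

Ivanov \cite{iv} proved that the topological entropy $h(g)$ of a map is at least the exponential growth rate of the Nielsen numbers $N(g^j)$. For a map homotopic to $cp$, this lower bound is $\log\max(1,|d|)$. We show that, for smooth maps, the sharp bound is obtained by replacing $|d|$ with $\|p\|_c$. We use Yomdin's theorem \cite{y}: if $g$ is a $C^\infty$ self-map of a closed Riemannian manifold and $\gamma$ is a $C^\infty$ curve, then
\[
\limsup_{j\to\infty}\tfrac1j\log\len(g^j\gamma)\le h(g),
\]
where length is counted with multiplicity.

\begin{theorem}
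Let $X$ be closed and let $c$ be taut and primitive. The least topological entropy of a $C^\infty$ map homotopic to $cp$ is $\log\max(1,\|p\|_c)$.
\end{theorem}

\begin{proof}
Write $\nu=\|p\|_c$. By Theorem \ref{dual}, there are integer weights with $w(c)=d$, $w(c_x)=d_x$ and $\sum_e|w(e)|=\nu$. As in the proof of Theorem \ref{upper}, we can find a smooth map $p'$ homotopic to $p$ that is zero near the double points and winds monotonically $w(e)$ times around $S^1$ along each arc $e$.

The $i$th iterate of $p'c$ has total variation $\nu^i$. Given $\eta>0$, we can therefore divide the circle into at most $1+\eta^{-1}\sum_{i<j}\nu^i$ intervals, on each of which each of the iterates with $i<j$ varies by at most $\eta$. Hence $h(p'c)\le\log\max(1,\nu)$. The map $cp'$ sends $X$ into $c(S^1)$, and its restriction to that set is a factor of $p'c$. So $cp'$ satisfies the same bound.

For the lower bound, let $\gamma$ be a generic curve homotopic to $c^m$, where $m\ge1$. For each $k\ge1$, the composition of $\gamma$ with $kp$ is homotopic to the composition of $c$ with $mkp$. Theorems \ref{lower} and \ref{upper} thus give $\mu(\gamma,kp)\ge\mu(c,mkp)$. Dividing by $k$ and applying Theorem \ref{dual} as $k\to\infty$, we obtain
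\[
\|p\|_\gamma\ge m\nu .
\]
An elementary cycle of $\gamma$ that attains $\|p\|_\gamma$ is a union of closed curves $\gamma_1,\dots,\gamma_s$. Together they use each arc of $\gamma$ at most once, and $\sum_l|p(\gamma_l)|\ge m\nu$.

Now let $g$ be a $C^\infty$ map homotopic to $cp$. Define $\lambda_j$ to be the infimum of $\len(g^j\gamma)/|m|$ over all $m\ne0$ and all piecewise smooth closed curves $\gamma$ homotopic to $c^m$. By reversal and approximation, it suffices to use positive $m$ and generic $\gamma$. We have $\lambda_0=\len(c)>0$, because $c$ is a geodesic in negative curvature. The curve $g\gamma_l$ is homotopic to $c^{\,p(\gamma_l)}$, and therefore
\[
\len(g^{j+1}\gamma)\ \ge\ \sum_l\len\big(g^j(g\gamma_l)\big)\ \ge\ \lambda_j\sum_l|p(\gamma_l)|\ \ge\ m\nu\lambda_j .
\]
Thus $\lambda_{j+1}\ge\nu\lambda_j$, and so $\len(g^jc)\ge\nu^j\lambda_0$. Yomdin's theorem gives $h(g)\ge\log\max(1,\nu)$.
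\end{proof}

For instance, on the closed orientable surface of genus two, let $c$ be a figure-eight geodesic whose loops go around two cuffs of a pair of pants with nonseparating cuffs. Choose $p$ to have degrees $m\ge1$ and $-m$ on the two loops. The square of $f=cp$ is null-homotopic, and $N(f^j)=1$ for all $j$. Nevertheless, every $C^\infty$ map homotopic to $f$ has entropy at least $\log2m$.

We close by noting where the hypothesis of cyclic image was used. A general map that is not homotopic to a homeomorphism factors, up to homotopy, through a graph rather than a circle, and the knot $K$ becomes a graph in a $3$-dimensional complex. Lemma \ref{tower} depends on working in a $3$-manifold. Lemma \ref{reduce} depends on the fact that the parts of $K$ over two crossing lines form a braid, which has no counterpart at a branch point. We do not obtain a formula for $MF[f]$ when the image is not cyclic.

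\end{document}
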